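\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\St}{\mathcal S}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\ex}{ex}

\title{A quadratic threshold for large $(s,t)$-union intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family $\F$ of $k$-subsets of $[n]$ is $(s,t)$-union intersecting if it spans no $K_{s,t}$ in the Kneser graph. Write $\ell(\F)$ for the least number of members whose deletion makes $\F$ intersecting. For fixed $k$ and large $n$, Taherkhani bounded the size of such a family with $\ell(\F)\ge s+\beta$. We determine how large $n$ has to be when $t\ge s\ge2$ and $\beta\ge1$. There is a constant $\lambda^*$, within an absolute factor of $\log\frac{s+\beta}{s-1}$, such that for large $k$ the bound is true if $n\ge(1+\varepsilon)k^2/\lambda^*$ and false if $(s+\beta)k<n\le(1-\varepsilon)k^2/\lambda^*$. Above the threshold we find the exact maximum.

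From $n=(s+\beta)k+1$ up to an absolute constant fraction of the threshold, we show that the extremal families are of a different kind. Their size has a closed form when $\beta<t$, while for $s=2$ it involves the Tur\'an number of $K_{2,t}$. For $\beta=1$ and large $k$ we solve the problem for every $n>(s+1)k$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{The Erd\H os--Ko--Rado theorem and its stability}
All families in this paper consist of $k$-subsets of $[n]=\{1,\dots,n\}$. A family is \emph{intersecting} if no two of its members are disjoint. The basic example is the \emph{star} $\St_i$ of all $k$-sets containing $i$. By the Erd\H os--Ko--Rado theorem \cite{EKR}, no intersecting family is larger than a star when $n\ge 2k$. Hilton and Milner \cite{HM} proved that for $n>2k$ every intersecting family with more than $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members lies in a star. The next largest intersecting families were described by Han and Kohayakawa \cite{HK} and, for large $n$, by Kostochka and Mubayi \cite{KM}. Kupavskii \cite{Kup} extended the latter description to all $n>2k$.

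\subsection{$K_{s,t}$-free subgraphs of Kneser graphs}
The \emph{Kneser graph} $\KG_{n,k}$ has the $k$-subsets of $[n]$ as vertices and the disjoint pairs as edges. For $t\ge s$, a family $\F$ is \emph{$(s,t)$-union intersecting} if $\KG_{n,k}[\F]$ contains no $K_{s,t}$. Katona and Nagy \cite{KN} showed that such a family has at most $\binom{n-1}{k-1}+s-1$ members when $n$ is large. Alishahi and Taherkhani \cite{AT} extended this to any forbidden graph.

Let $\ell(\F)$ be the least number of members whose deletion leaves an intersecting family. We denote by $f(n,k)$ the maximum size of an $(s,t)$-union intersecting family with $\ell(\F)\ge s+\beta$, and we call the families attaining it \emph{extremal}. Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite{GMNPV} determined $f(n,k)$ for $\beta=0$, $s\ge2$ and large $n$. Taherkhani \cite{T} treated general $\beta$, and gave a separate, stronger theorem for $s=1$.

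Throughout the paper, $t\ge s\ge2$ and $\beta\ge1$ are fixed, and
\[
m=s+\beta,\qquad r=\beta+1,\qquad mk=r\tau+\rho\ \ (0\le\rho<r),\qquad L=\log\frac{m}{s-1}.
\]
Logarithms are natural. We also write
\[
b(z)=\binom{n-1-z}{k-1},\qquad c(z)=\binom{n-1-z}{k-2},\qquad V=b(0),\qquad \alpha_j=(-1)^{j-s}\binom{j-1}{s-1}.
\]

\begin{definition}
A \emph{configuration} is a family $\A$ of $k$-subsets of $[n]\setminus\{1\}$. It is \emph{admissible} if it has $m$ members and is $(s,t)$-union intersecting. As in \cite{T}, let $\St_1(\A:s)$ consist of the members of $\St_1$ that are disjoint from at most $s-1$ members of $\A$. When $|\A|=m$, let $T(\A)$ be the set of points lying in at least $r$ members of $\A$, and let $\omega(\A)=mk-|\bigcup\A|$.
\end{definition}

We state the main theorem of \cite{T} for $k\ge r(r+1)$. For $3\le k<r(r+1)$ it has a similar form, with a modified additive constant.

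\begin{alphtheorem}[\cite{T}]\label{thm:T}
Let $k\ge r(r+1)$ and let $n$ be sufficiently large in terms of $s,t,\beta,k$. Then
\begin{equation}\label{eq:T}
f(n,k)\le\binom{n-1}{k-1}-\binom{n-\tau-1}{k-1}+m+t-1 .
\end{equation}
A family attaining this bound is isomorphic to the union of $\St_1(\A:s)\cup\A$ and $t-1$ further members of $\St_1$, where $\A$ is admissible and $|T(\A)|=\tau$.
\end{alphtheorem}

The estimates in \cite{T} need $n$ to be exponentially large in $k$. The results on intersecting families suggest that a linear bound might suffice. So does the theorem of Frankl and Kupavskii \cite{FK}, which settles the case $(s,t,\beta)=(1,2,0)$ for $n>(2+o(1))k$. We are not aware of an earlier improvement of the range for $s\ge2$ and $\beta\ge1$.

\begin{question}
For which $n$ is Theorem~\ref{thm:T} true?
\end{question}

\begin{question}
What are the extremal families when it is false?
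\end{question}

\subsection{The threshold and the extremal families}
Two constructions compete. The first is Taherkhani's, with the number of additional sets made exact.

\begin{definition}\label{def:first}
Put $\eta=t-1$ if $t>m-\rho$, and $\eta=s-1$ otherwise. A family is of the \emph{first type} if it is $(s,t)$-union intersecting and isomorphic to $\St_1(\A:s)\cup\A\cup\E$, where $\A$ is admissible, $|T(\A)|=\tau$, and $\E$ consists of $\eta$ members of $\St_1$ disjoint from $T(\A)$. Its size is
\[
f_1(n,k)=V-b(\tau)+m+\eta .
\]
\end{definition}

\begin{definition}\label{def:second}
Let $\A=\{A_1,\dots,A_m\}$ be admissible. For an $s$-set $S\subseteq[m]$, let $\nu_S$ be the number of members of $\A$ disjoint from $\bigcup_{i\in S}A_i$. Let $\E_S$ consist of $t-1-\nu_S$ members of $\St_1$, each disjoint from $A_i$ exactly when $i\in S$. A family isomorphic to $\St_1(\A:s)\cup\A\cup\bigcup_S\E_S$ is of the \emph{second type, based on $\A$}. If $\beta<t$ and the $A_i$ are pairwise disjoint, its size is
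\[
f_2(n,k)=V-\Gamma_0+m+\binom ms(t-1-\beta),\qquad\text{where}\quad \Gamma_0=\sum_{j=s}^m\alpha_j\binom mj b(jk).
\]
\end{definition}

The location of the threshold is given by an optimization problem that does not involve $n$, $k$ or $t$.

\begin{definition}\label{def:weight}
A \emph{weighting} is a nonnegative vector $x=(x_I)$, indexed by the nonempty sets $I\subseteq[m]$, with $\sum_{I\ni i}x_I=1$ for all $i\in[m]$. Given $\lambda>0$, declare each $I$ \emph{active} independently with probability $1-e^{-\lambda x_I}$. Let $R$ be the set of indices that lie in no active set, and put
\[
P_x(\lambda)=\Pr(|R|\ge s),\qquad \Phi(\lambda)=\min_xP_x(\lambda),\qquad
\lambda^*=\sup\{\lambda:\Phi(\lambda)=e^{-\lambda m/r}\}.
\]
\end{definition}

A weighting supported on $r$-sets is called \emph{$r$-uniform}; it has $P_x(\lambda)=e^{-\lambda m/r}$. The weighting supported on singletons is denoted by $x^0$. For it, $P_x(\lambda)$ equals
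\[
B(\lambda)=\Pr\bigl(\mathrm{Bin}(m,e^{-\lambda})\ge s\bigr).
\]
We will see that the equation $B(\lambda)=e^{-\lambda m/r}$ has a unique positive root $\lambda_0$.

\begin{theorem}\label{thm:main}
We have $L/11\le\lambda^*\le56L$. For every $\varepsilon>0$ and every $k\ge k_0(s,t,\beta,\varepsilon)$ the following hold.
\begin{enumerate}
\item[(a)] If $n\ge(1+\varepsilon)k^2/\lambda^*$, then $f(n,k)=f_1(n,k)$, and the extremal families are exactly those of the first type.
\item[(b)] If $mk<n\le(1-\varepsilon)k^2/\lambda^*$, then \eqref{eq:T} is false.
\end{enumerate}
Moreover, if $k\to\infty$ and $k^2/n\to\lambda\in(0,\infty)$, then $f(n,k)=(1-\Phi(\lambda)+o(1))\binom{n-1}{k-1}$.
\end{theorem}

Part (a) also lowers the bound \eqref{eq:T} by $t-s$ when $t\le m-\rho$. Using \cite{T} for the finitely many small values of $k$, we see that Taherkhani's theorem holds for all $k\ge3$ and $n\ge\max\{n_0,(1+\varepsilon)k^2/\lambda^*\}$, with $n_0$ independent of $k$. The coefficient $1/\lambda^*$ is best possible. The next result describes what happens for smaller $n$.

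\begin{theorem}\label{thm:below}
There are $k_0$ and $\omega_0$, depending only on $s,t,\beta$, such that for $k\ge k_0$ and
\[
mk<n\le\frac{k^2}{2^{10}L}
\]
every extremal family is of the second type, based on a configuration $\A$ with $\omega(\A)\le\omega_0$. Furthermore:
\begin{enumerate}
\item[(a)] If $\beta<t$, then the members of $\A$ are pairwise disjoint and $f(n,k)=f_2(n,k)$.
\item[(b)] If $s=2$, $k\to\infty$ and $mk<n=o(k^2)$, then eventually $\KG_{n,k}[\A]$ has the largest possible number $\ex(m,K_{2,t})$ of edges, and
\[
f(n,k)=V-\Gamma_0-\left(\binom m2-\ex(m,K_{2,t})+o(1)\right)\binom{n-2k-1}{k-2}.
\]
\end{enumerate}
\end{theorem}

Thus, in this range, $f(n,k)$ is the largest of a bounded number of explicit expressions. By (b), a closed formula for all $\beta$ would determine every Tur\'an number $\ex(m,C_4)$. For $\beta=1$ we can close the gap between the ranges of Theorems~\ref{thm:main}(a) and~\ref{thm:below}.

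\begin{theorem}\label{thm:one}
Let $\beta=1$ and $k\ge k_0(s,t)$. For every $n>(s+1)k$,
\[
f(n,k)=\max\{f_1(n,k),f_2(n,k)\}.
\]
Every extremal family is of the first type, or of the second type based on pairwise disjoint sets. Moreover, $\lambda^*=\lambda_0$ is the positive root of $(s+1)e^{\lambda}-s=e^{(s+1)\lambda/2}$.
\end{theorem}

For example, for $\beta=1$ the threshold is $n\sim k^2/(2\log(1+\sqrt3))$ when $s=2$, and $n\sim k^2/\log3$ when $s=3$. For general $\beta$ we have the following estimates.

\begin{theorem}\label{thm:const}
We have
\[
1-e^{-L}\le\lambda^*\le\lambda_0\le\Bigl(1-\sqrt{m/(rs)}\Bigr)^{-2}L,
\]
and $\lambda^*\ge L-\log(500L)$ if $L\ge10$. In particular, $\lambda^*=(1+o(1))L$ if $s,\beta\to\infty$ and $\beta/s$ tends to $0$ or to $\infty$.
\end{theorem}

We conjecture that $\Phi(\lambda)=\min\{e^{-\lambda m/r},B(\lambda)\}$, and hence that $\lambda^*=\lambda_0$, for all $s$ and $\beta$. We have not proved this for $\beta\ge2$. For those $\beta$, and for $n$ between the ranges of Theorems~\ref{thm:main}(a) and~\ref{thm:below}, we determine $f(n,k)$ only asymptotically.

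\section{Proofs}

We first study weightings and then transfer the results to families of sets. We need two facts from probability. The first is a classical theorem of reliability theory, due to Birnbaum, Esary and Marshall.

\begin{alphtheorem}[\cite{BEM}]\label{thm:BEM}
Let $x_1,\dots,x_N\ge0$, and let $\xi_1,\dots,\xi_N$ be independent $\{0,1\}$-valued variables with $\Pr(\xi_j=0)=e^{-\lambda x_j}$. If $G(\lambda)$ is the probability of a fixed nonempty decreasing event, then $-\lambda^{-1}\log G(\lambda)$ is nondecreasing in $\lambda>0$. Consequently, $-G'(\lambda)/G(\lambda)\ge-\lambda^{-1}\log G(\lambda)$.
\end{alphtheorem}

The second was conjectured by Feige. It was recently proved by Fu, Han, Wang, Yan, Zhang and Zhou and by Nie and Wei, using a theorem of Vlassis and Thomas \cite{VT}.

\begin{alphtheorem}[\cite{FHW,NW}]\label{thm:Feige}
If $X_1,\dots,X_N$ are independent nonnegative random variables of mean $1$, then $\Pr(X_1+\dots+X_N<N+1)\ge1/e$.
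\end{alphtheorem}

Write $q=e^{-\lambda}$, and call $x$ a \emph{minimizer} if $P_x(\lambda)=\Phi(\lambda)$. If $\U$ is a family of subsets of $[m]$ closed under taking supersets, then conditioning on the state of $I$ gives
\begin{equation}\label{eq:der}
\frac{\partial}{\partial x_I}\Pr(R\in\U)=-\lambda\Pr(R\in\U,\ R\setminus I\notin\U).
\end{equation}
In particular, $\partial P_x/\partial x_I=-\lambda p(I)$, where $p(I)=\Pr(|R|\ge s>|R\setminus I|)$. By inclusion--exclusion,
\begin{equation}\label{eq:IE}
P_x(\lambda)=\sum_{J\subseteq[m],\,|J|\ge s}\alpha_{|J|}\exp\Bigl(-\lambda\sum_{I\cap J\ne\varnothing}x_I\Bigr).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $0<\lambda<\lambda^*$, then every minimizer is $r$-uniform.
\item[(b)] If $\lambda>L$, then $-\lambda^{-1}\log B(\lambda)\ge s(1-\sqrt{L/\lambda})^2$.
\item[(c)] If $\lambda>\log\frac{m-1}{s-1}$ and $|I|\ge2$, then $\sum_{|J|\ge s}\alpha_{|J|}q^{|J|}(|I\cap J|-1)_+>0$.
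\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x$ be a minimizer and put $\psi(\mu)=-\mu^{-1}\log P_x(\mu)$. Then $\psi(\lambda)\ge m/r$, while $\psi(\lambda')\le m/r$ for some $\lambda'>\lambda$. By Theorem~\ref{thm:BEM}, $\psi=m/r$ on $[\lambda,\lambda']$. Since $\psi$ is analytic, it is constant on $(0,\infty)$. Letting $\mu\to0$ gives $\sum_{|I|\ge r}x_I=m/r$. As $\sum_I|I|x_I=m$, the weighting is $r$-uniform.

(b) Suppose that $m$ objects have independent exponential lifetimes of mean $1$. The time $X$ at which only $s-1$ remain is a sum of independent exponential variables of rates $s,\dots,m$, and $B(\lambda)=\Pr(X>\lambda)$. For $0<z<s$ we have $j-z\ge j(1-z/s)$ when $j\ge s$, and $\sum_{j=s}^m1/j\le L$. Hence
\[
B(\lambda)\le e^{-z\lambda}\prod_{j=s}^m\Bigl(1+\frac z{j-z}\Bigr)\le\exp\Bigl(-z\lambda+\frac{zL}{1-z/s}\Bigr).
\]
Take $z=s(1-\sqrt{L/\lambda})$.

(c) By differentiating \eqref{eq:IE} at $x^0$, the sum equals $\sum_{i\in I}p(\{i\})-p(I)$, computed for $x^0$. Put $\pi_j=\Pr(\mathrm{Bin}(j,q)=s-1)$. For $i\notin K$,
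\[
p(K\cup\{i\})-p(K)=q\,\pi_{m-1-|K|}.
\]
Now $\pi_j=0$ for $j<s-1$. For $s\le j\le m-1$ we have $\pi_j/\pi_{j-1}=j(1-q)/(j-s+1)>1$, because $(m-1)q<s-1$. So the displayed increment is smaller than $p(\{i\})$ whenever $K\neq\varnothing$. Adding the elements of $I$ one at a time proves (c).
\end{proof}

\begin{lemma}\label{lem:large}
If $\lambda\ge2^{10}L$, then $x^0$ is the only minimizer.
\end{lemma}

\begin{proof}
Suppose that a minimizer $x$ has $x_I>0$ with $|I|\ge2$. We may decrease $x_I$ slightly and increase each $x_{\{i\}}$, $i\in I$, by the same amount. By \eqref{eq:der},
\[
0\le p(I)-\sum_{i\in I}p(\{i\})=\Ex\bigl[\mathbf 1_{|R|\ge s>|R\setminus I|}-|R\cap I|\,\mathbf 1_{|R|=s}\bigr].
\]
Let $\U=\{U\subseteq[m]:|U|\ge s,\ |U\cap I|\ge2\}$. The variable in brackets vanishes if $R\notin\U$. If $R\in\U$, it is at most $-1$ when $|R|=s$, and at most $1$ otherwise. Therefore
\begin{equation}\label{eq:half}
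\Pr(|R|=s\mid R\in\U)\le1/2 .
\end{equation}
We consider two cases.

(i) \emph{$s\ge4$.} Put $G(\lambda)=\Pr(R\in\U)$, so that $G(\lambda)\le P_x(\lambda)\le B(\lambda)$. For $U\in\U$ let $\kappa(U)$ be the total weight of the sets $J$ with $U\setminus J\notin\U$. By \eqref{eq:der}, $-G'/G=\Ex[\kappa(R)\mid R\in\U]$.

If $|U|=s$, then $\kappa(U)\le s$. If $|U|>s$, fix two elements of $U\cap I$ and $s-1$ other elements of $U$. Each $J$ counted in $\kappa(U)$ contains one of the first two or at least two of the others. Thus $\kappa(U)\le2+(s-1)/2\le s$. By \eqref{eq:half},
\[
-G'/G\le(3s+3)/4\le15s/16 .
\]
But Theorem~\ref{thm:BEM} and Lemma~\ref{lem:basic}(b) give $-G'/G\ge(31/32)^2s>15s/16$, a contradiction.

(ii) \emph{$s\le3$.} Here $L\ge\frac12\log m$, so $\lambda\ge512\log m$. For $i\ne j$ put $o_{ij}=\sum_{J\ni i,j}x_J$. For an $s$-set $S$ containing $i$ and $j$,
\[
e^{-\lambda(s-o_{ij})}\le\Pr(S\subseteq R)\le P_x(\lambda)\le B(\lambda)\le m^se^{-\lambda s}.
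\]
Thus $\lambda o_{ij}\le3\log m$. For every $s$-set $S$ and $j\notin S$ it follows that $\Pr(j\in R\mid S\subseteq R)\le m^9e^{-\lambda}<1/(2m)$. Hence $\Pr(R\supsetneq S)<\Pr(R=S)$. Summing over the $s$-sets $S\in\U$ contradicts \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
The function $-\lambda^{-1}\log B(\lambda)$ is analytic and nondecreasing. Its limits at $0$ and $\infty$ are $0$ and $s>m/r$. So it is strictly increasing, $\lambda_0$ is well defined, and $\lambda^*\le\lambda_0$. The upper bound on $\lambda_0$ follows from Lemma~\ref{lem:basic}(b).

Let $x$ be any weighting and let $\lambda<r/m$. Take independent Poisson variables $Z_I$ of means $\lambda x_I$, and let $I$ be active when $Z_I>0$. The variable $Z=\sum_I|I|Z_I$ has mean $\lambda m<r$, and for every $N$ it is a sum of $N$ independent identically distributed nonnegative variables. Theorem~\ref{thm:Feige} gives $\Pr(Z<\lambda m(1+1/N))\ge1/e$, so $\Pr(Z<r)\ge1/e$. Since $|R|\ge m-Z$, we get $P_x(\lambda)\ge1/e$. By continuity $P_x(r/m)\ge1/e$. Hence $\lambda^*\ge r/m=1-e^{-L}$.

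Now let $L\ge10$ and $\lambda=L-\log(500L)\ge1$. Put $y=(s-1)/m$ and $\delta=1/500$, so that $y\lambda e^\lambda\le\delta$. We must show that $P_x(\lambda)\ge e^{-\lambda/(1-y)}$, and we may assume that $P_x(\lambda)\le q$. Write $z_I=\lambda x_I$ and $a_I=|I|/m$, and let $\langle\cdot\rangle$ denote the average over $i\in[m]$.

\emph{Step 1: the weight lies mostly on very small and very large sets.} The variable $w=|R|/m$ has mean $q$. Therefore
\[
\Ex[(1-w)\mathbf 1_{w>y}]=P_x(\lambda)-q+\Ex[w\mathbf 1_{w\le y}]\le y,
\]
and so $\Ex[w(1-w)]\le2y$. Let $\zeta_{ij}\le\lambda$ be the sum of the $z_I$ with $j\in I$ and $i\notin I$. Then $\Pr(i\in R,\,j\notin R)=q(1-e^{-\zeta_{ij}})\ge q\zeta_{ij}/(2\lambda)$. Averaging over $i$ and $j$ gives
\[
\sum_Iz_Ia_I(1-a_I)\le4y\lambda e^\lambda\le4\delta .
\]
Call $I$ \emph{heavy} if $a_I\ge1/2$, and \emph{light} otherwise. Let $H$ be the sum of the $z_I$ over heavy sets. Let $d_i\le\lambda$ be the sum of the $z_I$ over light sets containing $i$. Put $\xi=H(1-y)-\lambda$. As $\sum_Iz_Ia_I=\lambda$, we obtain
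\begin{equation}\label{eq:small}
\langle d_i\rangle\le8\delta,\qquad|H-\lambda|\le8\delta,\qquad Hye^\lambda\le2\delta,\qquad|\xi|\le10\delta .
\end{equation}
Let $R_0$ be the set of indices in no active light set. Counting only outcomes with at most one active heavy set, we have
\begin{equation}\label{eq:heavy}
P_x(\lambda)\ge e^{-H}\bigl(\Pr(|R_0|>ym)+\Sigma\bigr),\qquad\Sigma=\sum_{I\text{ heavy}}z_I\Pr(|R_0\setminus I|>ym).
\end{equation}
Put $Q=\langle d_ie^{-d_i}\rangle$.

\emph{Step 2: $\Sigma\ge e^{\xi/(1-y)}-1+Q/4$.} For heavy $I$ we have $|R_0\setminus I|\le m/2$, and hence
\[
\frac1m\sum_{i\notin I}e^{-d_i}=\frac1m\Ex|R_0\setminus I|\le y+\frac12\Pr(|R_0\setminus I|>ym).
\]
The sum of the $z_I$ over heavy sets avoiding $i$ is $H-\lambda+d_i$. Thus $\Sigma\ge2\Delta$, where
\begin{align*}
\Delta&=\langle(H-\lambda+d_i)e^{-d_i}\rangle-Hy\\
&=\xi\langle e^{-d_i}\rangle+\bigl\langle(d_i-Hy(e^{d_i}-1))e^{-d_i}\bigr\rangle\ \ge\ \xi\langle e^{-d_i}\rangle+Q/2 .
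\end{align*}
In the last step we used $Hy(e^{d_i}-1)\le Hye^\lambda d_i\le2\delta d_i$. By \eqref{eq:small} there is $\theta\in[1/2,2]$ with $\theta\xi\langle e^{-d_i}\rangle=e^{\xi/(1-y)}-1$. The claim follows from $\Sigma\ge\max\{0,2\Delta\}\ge\theta\Delta$.

\emph{Step 3: $\Pr(|R_0|\le ym)\le Q/4$.} The set $K=\{i:d_i\le1\}$ has at least $(1-8\delta)m$ elements. For light $I$ put $a'_I=|I\cap K|/m<1/2$. If $|R_0|\le ym$, then the $a'_I$ of the active light sets add up to at least $3/4$. In that case the sum of $a'_Ia'_J$ over ordered pairs of distinct active light sets is at least $3/16$. The mean of this sum is at most $\langle d_i\mathbf 1_{i\in K}\rangle^2\le8\delta\cdot eQ$. By Markov's inequality, the probability in question is at most $128e\delta Q/3\le Q/4$.

Substituting Steps 2 and 3 in \eqref{eq:heavy} gives $P_x(\lambda)\ge e^{-H+\xi/(1-y)}=e^{-\lambda/(1-y)}$, as required. The last assertion of the theorem follows because $m/(rs)\le1/r+1/s\to0$, while $L\to0$ or $L\to\infty$.
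\end{proof}

\begin{lemma}\label{lem:one}
Let $\beta=1$. Then $\lambda^*=\lambda_0>\log\frac{m-1}{s-1}$. Every minimizer is $2$-uniform or equal to $x^0$, and the latter is possible only if $\lambda\ge\lambda_0$.
\end{lemma}

\begin{proof}
Put $\xi=\frac\lambda m\sum_ix_{\{i\}}\in[0,\lambda]$. Then $\lambda\sum_Ix_I\le m(\lambda+\xi)/2$, with equality only if $x_I=0$ for $|I|\ge3$. As $s=m-1$, the convexity of the exponential function gives
\[
P_x(\lambda)=e^{-\lambda\sum_Ix_I}\Bigl(1+\sum_i(e^{\lambda x_{\{i\}}}-1)\Bigr)\ge e^{-m\lambda/2+\phi(\xi)},\qquad
\phi(\xi)=\log(me^\xi-m+1)-\frac{m\xi}2 .
\]
Equality holds for $2$-uniform weightings, where $\xi=0$, and for $x^0$, which is the only weighting with $\xi=\lambda$. Since $\phi$ is strictly concave, these are the only possible minimizers. Also $\phi(0)=\phi(\lambda_0)=0$, so $\phi(\lambda)$ is positive for $\lambda<\lambda_0$ and negative for $\lambda>\lambda_0$. Finally, $\phi'(\lambda_0)<0$ says that $e^{\lambda_0}>(m-1)/(m-2)$.
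\end{proof}

We now turn to families. If one of Theorems~\ref{thm:main}--\ref{thm:one} failed, there would be a sequence of counterexamples with $k\to\infty$. We therefore consider a sequence of pairs $(n,k)$ with $k\to\infty$ and $n>mk$, and we pass to subsequences freely. In particular, we assume that
\[
k^2/n\to\lambda\in[0,\infty].
\]
All statements below concern large $k$, and asymptotic notation refers to this sequence. We will use
\begin{equation}\label{eq:bin}
b(z-1)-b(z)=c(z),\qquad b(z+1)\le\Bigl(1-\frac{k-2}n\Bigr)b(z),\qquad c(z+1)\le\Bigl(1-\frac{k-2}n\Bigr)c(z).
\end{equation}
If $\lambda<\infty$, then uniformly for $0\le z\le(m+1)k$,
\begin{equation}\label{eq:exp}
b(z)/V=e^{-\lambda z/k}+o(1),\qquad c(z)/c(0)=e^{-\lambda z/k}+o(1).
\end{equation}

For a configuration $\A$ put $\Gamma(\A)=|\St_1\setminus\St_1(\A:s)|$. Suppose that $\A=\{A_1,\dots,A_m\}$. The \emph{label} of a point $v$ is $I_v=\{i:v\in A_i\}$, and its \emph{degree} is $|I_v|$. The numbers $|\{v:I_v=I\}|/k$ form a weighting $x(\A)$. For $J\subseteq[m]$ put
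\[
d_J=|J|k-\Bigl|\bigcup_{i\in J}A_i\Bigr|=\sum_v(|I_v\cap J|-1)_+\le\omega(\A).
\]
Inclusion--exclusion gives
\begin{equation}\label{eq:Gamma}
\Gamma(\A)=\sum_{|J|\ge s}\alpha_{|J|}b(|J|k-d_J)=\Gamma_0+\sum_{|J|\ge s}\alpha_{|J|}\sum_{i=0}^{d_J-1}c(|J|k-i).
\end{equation}

The first part of (b) in the next lemma is essentially contained in \cite{T}.

\begin{lemma}\label{lem:con}
Let $\A$ be admissible.
\begin{enumerate}
\item[(a)] The family $\St_1(\A:s)\cup\A$ is $(s,t)$-union intersecting, and every family containing it has $\ell\ge m$. Thus $f(n,k)\ge V-\Gamma(\A)+m$.
\item[(b)] Suppose that $|T(\A)|=\tau$. Then at most $\rho$ points have degree other than $0$ and $r$, and $\Gamma(\A)=b(\tau)$. Every $(s,t)$-union intersecting $\F$ with $\F\setminus\St_1=\A$ has at most $f_1(n,k)$ members, with equality only for the first type.
\item[(c)] Families of the first type exist.
\item[(d)] Suppose that $\omega(\A)=O(1)$. Then families of the second type based on $\A$ exist. Up to isomorphism, they are exactly the largest $(s,t)$-union intersecting families $\F$ with $\F\setminus\St_1=\A$.
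\end{enumerate}
\end{lemma}

\begin{proof}
(a) A member of $\St_1(\A:s)$ has fewer than $s$ neighbours in the family, so it lies in no $K_{s,t}$. Fix $i$ and choose a point of $A_j\setminus A_i$ for each $j\ne i$. At least $m$ members of $\St_1$ contain these points and avoid $A_i$, and all of them belong to $\St_1(\A:s)$. So the family spans a matching with $m$ edges.

(b) Write $T=T(\A)$. The degrees add up to $r\tau+\rho$, so
\[
\sum_{v\in T}(|I_v|-r)+\sum_{v\notin T}|I_v|=\rho .
\]
This proves the first claim, and shows that at least $m-\rho\ge s$ members of $\A$ lie inside $T$. A set meeting $T$ avoids at most $m-r=s-1$ members of $\A$. Hence $\St_1\setminus\St_1(\A:s)$ consists of the members of $\St_1$ that avoid $T$. Each of them is adjacent to all members of $\A$ inside $T$. So $\F$ contains at most $t-1$ of them, and at most $s-1$ if $m-\rho\ge t$.

(c) Take $m$ points whose labels are the $m$ cyclic intervals of length $r$ in $[m]$. Then cut the periodic sequence $1,2,\dots,m,1,2,\dots$ of length $m(k-r)$ into $\tau-m$ blocks of length $r$, followed by $\rho$ blocks of length $1$. Use each block as the label of a new point. This defines $m$ sets of size $k$, which are distinct because of the first $m$ points. We have $|T|=\tau$, and exactly $m-\rho$ of the sets lie inside $T$. Let $\E$ consist of $\eta$ members of $\St_1$ that avoid $T$ and contain the $\rho$ points of degree $1$.

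Suppose that $\St_1(\A:s)\cup\A\cup\E$ spans a $K_{s,t}$. One of its sides lies in $\A$. That side has at least $s$ members, so it covers $T$. Hence the other side lies in $\E$, and then the members of the first side lie inside $T$. So $K_{s,t}\subseteq K_{\eta,m-\rho}$, contrary to the definition of $\eta$.

(d) Every member of $(\F\cap\St_1)\setminus\St_1(\A:s)$ avoids $\bigcup_{i\in S}A_i$ for some $s$-set $S$. Each $S$ accounts for at most $t-1-\nu_S$ such members. This gives the upper bound, with equality only for the families in Definition~\ref{def:second}.

To construct $\E_S$, choose a point of degree $1$ in each $A_j$ with $j\notin S$. As $n-1-sk\ge k$, at least $k-\beta$ members of $\St_1$ contain these points and avoid $\bigcup_{i\in S}A_i$. In the resulting family, any $s$ members of $\A$ have exactly $t-1$ common neighbours, and each member of $\St_1$ has at most $s$ neighbours. A copy of $K_{s,t}$ would have a member of $\St_1$ in its side of size $s$. This forces $t=s$, and then the other side consists of $s$ members of $\A$ with $t$ common neighbours, which is impossible.
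\end{proof}

We fix an admissible configuration $\A^0$ for comparison. If $\beta<t$, it consists of $m$ pairwise disjoint sets. If $\beta\ge t$, it consists of $m$ sets that share one point and are otherwise disjoint. In the second case $n-1-sk\ge2k$, so $b(z-1)\le2b(z)$ and $c(z-1)\le2c(z)$ for $z\le sk$. In both cases \eqref{eq:Gamma} gives
\begin{equation}\label{eq:A0}
\Gamma(\A^0)=O(b(sk)),\qquad\Gamma(\A^0)=\Gamma_0+O(c(sk)).
\end{equation}
Put $\sigma=\min\{b(sk),c(sk)\}$, and note that $\sigma\ge k$.

As in \cite{GMNPV,T}, we locate a star by looking at a largest intersecting subfamily. An additional argument is needed when $n$ is close to $sk$.

\begin{lemma}\label{lem:star}
Let $\F$ be extremal. After a permutation of $[n]$, the family $\G=\F\setminus\St_1$ satisfies $m\le|\G|=o(\sigma)$.
\end{lemma}

\begin{proof}
Write $g=|\G|$. For any choice of the star we have $g\ge\ell(\F)\ge m$.

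Take a maximal matching in $\KG_{n,k}[\F]$, with $\nu$ edges, and colour the points of $[n]$ red or blue at random. An edge joins an entirely red set to an entirely blue set with probability $2\cdot4^{-k}$. Any $t$ such edges of the matching would give a $K_{t,t}$. Thus $\ell(\F)\le2\nu\le t4^k$. Let $\F'$ be a largest intersecting subfamily of $\F$. By Lemma~\ref{lem:con},
\[
|\F'|\ge V-b(\tau)-t4^k .
\]

(i) \emph{$n\ge(s+3)k$.} Then $\sigma\ge\binom{3k-1}{k-2}$, so $4^k=o(\sigma)$. Also $b(k)-b(\tau)\ge c(k+1)\ge\sigma$. By the Hilton--Milner theorem, $\F'$ lies in a star. Hence $g\le t4^k=o(\sigma)$.

(ii) \emph{$n<(s+3)k$.} Since $n>3k$, both $4^k$ and $b(\tau)$ are $o(V)$, so $|\F'|=(1-o(1))V$. We use the following form, due to Kupavskii and Zakharov \cite{KZ}, of a theorem of Frankl \cite{Fr}. If $n>2k$, $3\le u\le k$, and an intersecting family has at least $\binom{n-u-1}{k-u}$ members outside every star, then its size is at most $V+\binom{n-u-1}{k-u}-b(u)$. For fixed $u$ and $p=k/n\le1/3$ we have
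\[
\binom{n-u-1}{k-u}=\bigl(p^{u-1}(1-p)+o(1)\bigr)V,\qquad b(u)=\bigl((1-p)^u+o(1)\bigr)V .
\]
So $\F'$ has at most $(3^{1-u}+o(1))V$ members outside some star. As $u$ is arbitrary, we may assume that $g=o(V)$.

It now suffices to show that $g$ is bounded. Suppose that $g\to\infty$. Put $\M=\St_1\setminus\F$ and $N=n-1$. By Lemma~\ref{lem:con}(a) and \eqref{eq:A0}, $|\M|\le g+O(b(sk))$.

Choose $s$ members of $\G$ independently at random. They are distinct with probability $1-o(1)$. By convexity, on average they leave at least $N(1-k/N)^s$ points of $[n]\setminus\{1\}$ uncovered. So some $s$ distinct members leave $z\ge N(1-k/N)^s-o(k)$ points uncovered, and $|\M|\ge\binom z{k-1}-t$. Since $(s+1)k\le N<(s+3)k$, we have
\[
z\ge N-sk+\Omega(k)\qquad\text{and}\qquad z\ge s\Bigl(\frac s{s+1}\Bigr)^{s-1}k-o(k)\ge\frac{4k}3-o(k).
\]
The first inequality and \eqref{eq:bin} give $b(sk)=o(|\M|)$, so $|\M|\le(1+o(1))g$. The second gives $|\M|\ge(256/27)^{k/3-o(k)}$, so $g/2^k\to\infty$.

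Each member of $\G$ has exactly $D=b(k)$ neighbours in $\St_1$. The eigenvalues of $\KG_{n,k}$ are $(-1)^i\binom{n-k-i}{k-i}$ for $0\le i\le k$; see \cite{Lov}. The largest is $O(D)$ and the second largest is at most $D/2$. Since $|\G\cup\M|=o(V)$, the family $\G\cup\M$ spans at most
\[
(1/4+o(1))D|\G\cup\M|\le(1/2+o(1))Dg
\]
edges. So at least $Dg/3$ edges join $\G$ to $\F\cap\St_1$. Put
\[
\pi=\frac DV=\prod_{j=0}^{k-2}\Bigl(1-\frac k{N-j}\Bigr)\ge2^{-k},
\]
so that $\pi g\to\infty$. Counting common neighbours of $s$ members of $\G$ and using convexity, we get $(t-1)\binom gs\ge V\binom{\pi g/3}s$. Hence $V\pi^s=O(1)$. But Bernoulli's inequality gives $V\pi^s\ge b(sk)\ge k$, a contradiction.
\end{proof}

From now on $\F$ and $\G$ are as in Lemma~\ref{lem:star}. Choose $\B\subseteq\G$ with $\min\{|\G|,m+1\}$ members, and call its $m$-element subfamilies \emph{parts}. Every part is admissible. We may assume that $|\B|$ is constant and that $x(\A)$ converges for each part $\A$. We call the resulting weightings the \emph{limits}.

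At most $(t-1)\binom{m+1}s$ members of $\F\cap\St_1$ lie outside $\St_1(\B:s)$. So for every part $\A$ and every admissible $\A'$, Lemmas~\ref{lem:con}(a) and~\ref{lem:star} give
\begin{equation}\label{eq:key}
\Gamma(\A)\le\Gamma(\B)\le V-f(n,k)+o(\sigma)\le\Gamma(\A')+o(\sigma).
\end{equation}

\begin{lemma}\label{lem:limit}
If $0<\lambda<\infty$, then $f(n,k)=(1-\Phi(\lambda)+o(1))V$, and every limit is a minimizer.
\end{lemma}

\begin{proof}
By \eqref{eq:IE}, \eqref{eq:exp} and \eqref{eq:Gamma}, we have $\Gamma(\A)/V=P_{x(\A)}(\lambda)+o(1)$ for every admissible $\A$. Let $x$ be a minimizer. Take $\lfloor(k-2)x_I\rfloor$ points with label $I$ for each $I$, and one more point with label $[m]$. Complete each set to size $k$ with points of degree $1$. The resulting sets are distinct and have a common point, so they form an admissible $\A'$, and $x(\A')\to x$. Now apply \eqref{eq:key}.
\end{proof}

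The next two lemmas turn this approximate information into exact structure.

\begin{lemma}\label{lem:first}
Suppose that $\lambda=0$, or that $0<\lambda<\infty$ and all limits are $r$-uniform. Then $\F$ is of the first type.
\end{lemma}

\begin{proof}
Let $\A$ be a part, and suppose that $|T(\A)|=\tau-d$ with $d\ge1$. Let $Z$ be the set of points of degree between $1$ and $r-1$. Then $|Z|\le rd+\rho\le2rd$, and either hypothesis gives $|Z|k/n\to0$. A member of $\St_1$ that avoids $T(\A)$ and has at most one point in $Z$ is disjoint from at least $s$ members of $\A$. By \eqref{eq:exp}, $\binom{n-3}{k-3}=O(k/n)\,c(\tau)$. Hence
\[
\Gamma(\A)\ge b(\tau-d)-\binom{|Z|}2\binom{n-3}{k-3}\ge b(\tau)+(1-o(1))\,d\,c(\tau).
\]
Since $c(\tau)\ge c(sk)\ge\sigma$, this contradicts \eqref{eq:key} for the configuration $\A'$ of Lemma~\ref{lem:con}(c). So $|T(\A)|=\tau$ for every part.

Suppose that $|\B|=m+1$. By Lemma~\ref{lem:con}(b), some point $v\in\bigcup\B$ has degree $0$ or $r$ in every part. Let $v$ lie in $j$ members of $\B$. Deleting a member that contains $v$ shows that $j\in\{1,r+1\}$. As $r+1\le m$, some member avoids $v$, and deleting it shows that $j=r$. This is impossible because $r\ge2$. Thus $|\G|=m$, and Lemma~\ref{lem:con}(b),(c) complete the proof.
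\end{proof}

\begin{lemma}\label{lem:second}
Suppose that $\lambda=\infty$, or that $\log\frac{m-1}{s-1}<\lambda<\infty$ and all limits equal $x^0$. Then $|\G|=m$, $\omega(\G)=O(1)$, and $\F$ is of the second type, based on $\G$. If $\beta<t$, then $\omega(\G)=0$.
\end{lemma}

\begin{proof}
Let $\A$ be a part and write $\omega=\omega(\A)$. Below, $S$ ranges over the $s$-subsets of $[m]$. We claim that, for some constant $\delta>0$,
\begin{equation}\label{eq:gap}
\Gamma(\A)\ge\Gamma_0+\delta\,\omega\,c(sk).
\end{equation}

First let $\lambda<\infty$. Then $\omega=o(k)$ by hypothesis. By \eqref{eq:exp} and \eqref{eq:Gamma},
\[
\frac{\Gamma(\A)-\Gamma_0}{c(0)}=\sum_{v:\,|I_v|\ge2}\ \sum_{|J|\ge s}\alpha_{|J|}q^{|J|}(|I_v\cap J|-1)_++o(1)\,\omega .
\]
There are at least $\omega/m$ points of degree at least $2$, so Lemma~\ref{lem:basic}(c) gives \eqref{eq:gap}.

Now let $\lambda=\infty$. By \eqref{eq:A0} and \eqref{eq:key}, $b(sk-d_S)\le\Gamma(\A)=O(b(sk))$ for every $S$. So \eqref{eq:bin} gives $d_S=O(n/k)=o(k)$. Also
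\[
\omega\le\sum_{i<j}|A_i\cap A_j|\le\binom m2\max_Sd_S ,
\]
and hence $\omega=o(k)$. By \eqref{eq:bin} again, $c((s+1)k-\omega)=o(c(sk))$. Therefore \eqref{eq:Gamma} becomes
\begin{equation}\label{eq:inf}
\Gamma(\A)-\Gamma_0=\sum_S\sum_{i=0}^{d_S-1}c(sk-i)+o(1)\,\omega\,c(sk)\ge\Bigl(\sum_Sd_S-o(1)\,\omega\Bigr)c(sk).
\end{equation}
This proves \eqref{eq:gap}.

Comparing \eqref{eq:gap} with \eqref{eq:key} for $\A'=\A^0$, and using \eqref{eq:A0}, we find that $\omega=O(1)$. If $\beta<t$, then $\Gamma(\A^0)=\Gamma_0$, so $\omega=0$.

Suppose that $\B=\{A_1,\dots,A_{m+1}\}$ has $m+1$ members, and let $\A'=\B\setminus\{A_{m+1}\}$. All pairwise intersections in $\B$ have bounded size. At least $b(sk)$ members of $\St_1$ avoid $A_1,\dots,A_{s-1}$ and $A_{m+1}$. A proportion $(1-e^{-\lambda})^r+o(1)$ of them meet all of $A_s,\dots,A_m$. This follows from \eqref{eq:exp} and inclusion--exclusion if $\lambda<\infty$, and from \eqref{eq:bin} if $\lambda=\infty$. Such members are counted by $\Gamma(\B)$ but not by $\Gamma(\A')$. So $\Gamma(\B)-\Gamma(\A')=\Omega(\sigma)$, contrary to \eqref{eq:key}. Thus $|\G|=m$, and Lemma~\ref{lem:con}(a),(d) complete the proof.
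\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $m/(rs)=1-(1-1/r)(1-1/s)\le3/4$, so Theorem~\ref{thm:const} gives $\lambda^*\le56L$. It also gives $\lambda^*\ge L/11$: use $1-e^{-L}$ for $L\le10$, and $L-\log(500L)$ for $L\ge10$. The asymptotic formula is Lemma~\ref{lem:limit}.

In (a) we have $\lambda<\lambda^*$. The assertion follows from Lemmas~\ref{lem:basic}(a), \ref{lem:limit} and~\ref{lem:first}.

In (b) we have $\lambda>\lambda^*$. If $\lambda<\infty$, then
\[
(V-f(n,k))/V\to\Phi(\lambda)<e^{-\lambda m/r}=\lim b(\tau)/V .
\]
If $\lambda=\infty$, then $V-f(n,k)\le\Gamma(\A^0)=O(b(sk))=o(b(\tau))$, by \eqref{eq:bin} and the inequality $sk-\tau\ge k/2$. In both cases $f(n,k)-(V-b(\tau))\to\infty$, so \eqref{eq:T} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Here $\lambda\ge2^{10}L$. By Lemmas~\ref{lem:large} and~\ref{lem:limit}, Lemma~\ref{lem:second} applies. This proves everything except (b).

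Let $s=2$ and $\lambda=\infty$, and put $h=\binom m2-\ex(m,K_{2,t})$. Take a $K_{2,t}$-free graph on $[m]$ with $h$ non-edges. Use each non-edge as the label of one point, and complete the sets with points of degree $1$. This gives an admissible $\A'$, and $\Gamma(\A')=\Gamma_0+(h+o(1))c(2k)$ by \eqref{eq:bin} and \eqref{eq:Gamma}.

On the other hand, $\G$ has some number $h'\ge h$ of intersecting pairs, and \eqref{eq:inf} gives $\Gamma(\G)\ge\Gamma_0+(h'-o(1))c(2k)$. Now \eqref{eq:key} yields both $h'=h$ and the formula for $f(n,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The value of $\lambda^*$ is given by Lemma~\ref{lem:one}. Since $\beta=1<t$, Lemma~\ref{lem:con} gives $f(n,k)\ge\max\{f_1(n,k),f_2(n,k)\}$. It remains to check that Lemma~\ref{lem:first} or Lemma~\ref{lem:second} applies. This is clear if $\lambda\in\{0,\infty\}$.

Otherwise, by Lemmas~\ref{lem:one} and~\ref{lem:limit}, each limit is $2$-uniform or equal to $x^0$, and the latter requires $\lambda>\log\frac{m-1}{s-1}$. The two kinds of limit cannot occur together. Indeed, two distinct parts share $m-1$ sets. The union of these sets has $(m-1-o(1))k$ points if one of the two limits is $x^0$, and at most $(m/2+o(1))k$ points if one of them is $2$-uniform. These are incompatible because $m\ge3$.
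\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} M.~Alishahi and A.~Taherkhani, Extremal $G$-free induced subgraphs of Kneser graphs, \emph{J. Combin. Theory Ser. A} 159 (2018), 269--282.

\bibitem{BEM} Z.~W. Birnbaum, J.~D. Esary and A.~W. Marshall, A stochastic characterization of wear-out for components and systems, \emph{Ann. Math. Statist.} 37 (1966), 816--825.

\bibitem{EKR} P.~Erd\H os, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{Fr} P.~Frankl, Erd\H os--Ko--Rado theorem with conditions on the maximal degree, \emph{J. Combin. Theory Ser. A} 46 (1987), 252--263.

\bibitem{FK} P.~Frankl and A.~Kupavskii, Almost intersecting families, arXiv:2004.08714.

\bibitem{FHW} W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

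\bibitem{GMNPV} D.~Gerbner, A.~Methuku, D.~T. Nagy, B.~Patk\'os and M.~Vizer, Stability results for vertex Tur\'an problems in Kneser graphs, \emph{Electron. J. Combin.} 26(2) (2019), P2.13.

\bibitem{HK} J.~Han and Y.~Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family, \emph{Proc. Amer. Math. Soc.} 145 (2017), 73--87.

\bibitem{HM} A.~J.~W. Hilton and E.~C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 18 (1967), 369--384.

\bibitem{KN} G.~O.~H. Katona and D.~T. Nagy, Union-intersecting set systems, \emph{Graphs Combin.} 31 (2015), 1507--1516.

\bibitem{KM} A.~Kostochka and D.~Mubayi, The structure of large intersecting families, \emph{Proc. Amer. Math. Soc.} 145 (2017), 2311--2321.

\bibitem{Kup} A.~Kupavskii, Structure and properties of large intersecting families, arXiv:1810.00920.

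\bibitem{KZ} A.~Kupavskii and D.~Zakharov, Regular bipartite graphs and intersecting families, \emph{J. Combin. Theory Ser. A} 155 (2018), 180--189.

\bibitem{Lov} L.~Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{NW} Z.~Nie and J.~Wei, On Feige's conjecture, arXiv:2607.24528.

\bibitem{T} A.~Taherkhani, Size and structure of large $(s,t)$-union intersecting families, arXiv:1903.02614.

\bibitem{VT} N.~Vlassis and P.~S. Thomas, An exact distribution-free test for means of nonnegative random variables, arXiv:2607.08415.

\end{thebibliography}

\end{document}
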